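\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\mldeg}{mldeg}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{\textbf{Maximum Likelihood Degrees of Toric Fano Surfaces\\ and of Dilated Polytopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum likelihood degree of the toric variety of a dilated lattice polytope $kP$ with the standard scaling. We determine it for every pluri-anticanonical embedding of every smooth toric del Pezzo surface, and for all sixteen Gorenstein toric del Pezzo surfaces when $k$ is large. We then prove that for every lattice polygon the ML degree of $kP$ is eventually a quasi-polynomial in $k$. The ML degree drop is half of the degree for rectangles, and grows at most linearly for all other polygons. Finally, we find the leading term of the ML degree for polytopes of any dimension.
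\end{abstract}

\section{Introduction}

The maximum likelihood degree (ML degree) of a statistical model counts the complex solutions of its likelihood equations for generic data~\cite{CHKS}. For the log-linear model on the lattice points of a polytope $P$, it is at most the normalized volume $\Vol(P)$, which is the degree of the associated toric variety~\cite{HS}. The two numbers differ exactly when the principal $A$-determinant vanishes at the scaling of the model~\cite{ABB}. It is difficult to decide this for a prescribed scaling, even for the standard one in which all coefficients equal one.

Am\'endola, Kosta and Kubjas~\cite[Theorem 3.1]{AKK} computed the ML degrees of the sixteen reflexive polygons, that is, of the Gorenstein toric del Pezzo surfaces embedded by $-K$. They found a drop from $5$ to $3$ for the polygon $5a$. Am\'endola and Oldekop~\cite{AO} corrected this list by a second drop, from $8$ to $4$ for the square $8a$. They also computed the ML degrees of all three-dimensional reflexive polytopes, and gave formulas for families such as cubes and cross polytopes. Rational normal scrolls and Veronese varieties of low degree are treated in~\cite{ABB}. The dependence on the scaling is studied in~\cite{TW,DLL}.

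This article keeps the standard scaling and replaces $P$ by its dilates $kP$. Statistically, this refines the grid of states of the model. For a reflexive polygon, it replaces $-K$ by $-kK$.

Our first main result, Theorem~\ref{thm:fano}, extends the computation for reflexive polygons to these embeddings. For seven of the sixteen surfaces, including all five smooth ones, it gives the ML degree for every $k\ge1$. For the other nine it gives the ML degree for all large $k$. The drop for $8a$ persists, the drop for $5a$ disappears, and no other drop occurs in this range. We do not settle the finitely many remaining values of $k$ for those nine surfaces.

Our second main result, Theorem~\ref{thm:quasi}, removes the Fano hypothesis. For every lattice polygon, $\mldeg(kP)$ agrees with a quasi-polynomial for large $k$, and it equals $\Vol(P)k^2-O(k)$ unless $P$ is a rectangle. The proof combines Brion's formula~\cite{Brion} with theorems on heights due to Zhang~\cite{Zhang} and to Amoroso, Masser and Zannier~\cite{AMZ}. Heights were used earlier to study multiple roots of sparse polynomials in one variable by Amoroso, Sombra and Zannier~\cite{ASZ}.

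Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:fano} states the result on Fano surfaces and proves the formulas that hold for every $k$. Section~\ref{sec:drop} treats arbitrary polygons, and Section~\ref{sec:nine} applies it to the remaining Fano surfaces. Section~\ref{sec:higher} determines $\lim\mldeg(kP)/k^{\dim P}$ in every dimension.

\section{Preliminaries}\label{sec:prelim}

\subsection{Log-linear models}

Let $P\subset\R^2$ be a lattice polygon and $T=(\C^*)^2$. Put
\[
f_P(x)=\sum_{m\in P\cap\Z^2}x^m,\qquad f_k=f_{kP},\qquad \nabla=\Bigl(x_1\frac{\partial}{\partial x_1},x_2\frac{\partial}{\partial x_2}\Bigr).
\]
The ML degree $\mldeg(P)$ is the number of solutions of $\nabla\log f_P=u$ in $T\setminus\{f_P=0\}$ for generic $u$. It equals the Euler characteristic of $T\setminus\{f_P=0\}$ by~\cite{Huh} and~\cite[Theorem 3.2]{HS}. We write $\drop(P)=\Vol(P)-\mldeg(P)$. A \emph{singular point} of $f_P$ is a point of $T$ with $f_P=\nabla f_P=0$. The following is a standard application of Milnor numbers; compare~\cite[Section 2]{TW}.

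\begin{proposition}\label{prop:milnor}
The polynomial $f_P$ has finitely many singular points, and $\drop(P)$ is the sum of their Milnor numbers.
\end{proposition}

\begin{proof}
The edge polynomials $1+t+\dots+t^l$ have simple nonzero roots. So the closure of $\{f_P=0\}$ in the toric surface avoids the fixed points and crosses the boundary transversally. In particular it is reduced. A generic perturbation has Euler characteristic $-\Vol(P)$ in $T$~\cite{Kou}. It replaces a contractible neighborhood of each singular point by a Milnor fiber of Euler characteristic $1-\mu$, and changes nothing else.
\end{proof}

A \emph{rectangle} is a polygon lattice equivalent to $[0,a]\times[0,b]$. Here $f_P=(1+\dots+x_1^a)(1+\dots+x_2^b)$ has $ab$ nodes, so $\mldeg(P)=ab=\Vol(P)/2$.

\subsection{Brion's formula}

For a vertex $v$ of $P$, let $\sigma_v(x)$ be the rational generating function of the lattice points in the cone spanned by $P-v$. If $e,e'$ are the primitive edge vectors at $v$, then $(1-x^e)(1-x^{e'})\sigma_v$ is the sum of the monomials in the half-open parallelogram they span. Brion's formula~\cite{Brion} says that for all $k\ge0$,
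\begin{equation}\label{eq:brion}
f_k(x)=F(x,x^k),\qquad\text{where}\quad F(x,z)=\sum_v\sigma_v(x)z^v .
\end{equation}
In particular $\sum_v\sigma_v=1$. We call the curves $x^e=1$, for primitive edge vectors $e$, the \emph{polar lines}. Summing along rows parallel to $e$ gives
\begin{equation}\label{eq:residue}
(1-x^e)\sigma_v=\frac1{1-x^{e^+}}\quad\text{on } x^e=1,
\end{equation}
where $e^+$ completes $e$ to a basis of $\Z^2$ and points from the edge into $P$. We will often use that no three vertices of $P$ are collinear.

\subsection{Heights}

Let $h$ be the logarithmic Weil height, and put $h(x)=h(x_1)+h(x_2)$. Sums over places $\nu$ are weighted by normalized local degrees, so $\sum_\nu\bigl|\log|\alpha|_\nu\bigr|=2h(\alpha)$ for $\alpha\ne0$. We use the elementary height inequalities and the theorems of Northcott and Kronecker~\cite{BG}. By the latter two, nonzero algebraic numbers of bounded degree and sufficiently small height are roots of unity of bounded order. A \emph{torsion coset} is a curve $x^e=\zeta$, with $e$ primitive and $\zeta$ a root of unity. We also need three deeper results.

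\begin{theorem}\label{thm:cited}
\begin{enumerate}
\item \textup{(Skolem--Mahler--Lech~\cite{Lech})} If $c_i,\alpha_i\in\C^*$ and $\sum c_i\alpha_i^k=0$ for infinitely many $k$, then some $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity.
\item \textup{(Zhang~\cite{Zhang})} An irreducible curve in $T$ over $\Qb$ containing a sequence of distinct points with heights tending to $0$ is a torsion coset.
\item \textup{(Amoroso--Masser--Zannier~\cite[Theorem 1.4, arXiv version]{AMZ})} Let $g_1,\dots,g_r$ be nonzero rational functions, not all proportional, on a smooth projective curve over $\Qb$, with a height $h$ associated to a divisor of degree one. There is a constant $c$ with the following property. If $k\ge c$, $\alpha\in\PP^{r-1}(\Qb)$, and $\sum\alpha_ig_i(p)^k=0$ with no proper vanishing subsum, then $h(p)\le r\,h(\alpha)/k+c$.
\end{enumerate}
\end{theorem}

Singular points of $f_k$ are algebraic by Proposition~\ref{prop:milnor}. From now on, implied constants do not depend on $k$.

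\begin{lemma}\label{lem:apriori}
Let $x$ be a singular point of $f_k$.
\begin{enumerate}
\item Let $\nu$ be a place over a prime $p$ at which $x_1,x_2$ are not both units. Then the monomials of $f_k$ of largest absolute value are those of an edge of $kP$, and $p$ divides the number of lattice points on that edge.
\item We have $h(x)=O(\log k)$ for $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix any place $\nu$ and a vertex $v$ maximizing $|x^v|_\nu$. Order its edge vectors so that $1\ge|x^e|_\nu\ge|x^{e'}|_\nu$. Let $n$ be the number of lattice points on the edge of $kP$ at $kv$ in direction $e$. Put $t=x^e$ and $\varphi(t)=1+\dots+t^{n-1}$. Then $x^{-kv}f_k-\varphi(t)$ is a sum of $O(k^2)$ monomials of absolute value at most $\eta=|x^{e'}|_\nu^{1/|\det(e,e')|}$. Now use $f_k=\nabla f_k=0$ in the identity
\[
n=\bigl(n(1-t)+t\bigr)\varphi(t)-(1-t)t\varphi'(t).
\]
This gives $|n|_\nu\le\eta$ at finite places and $n=O(k^3\eta)$ at infinite places.

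In (1) we have $\eta<1$. So $p\mid n$ and $|\varphi(t)|_\nu<1$, which forces $|t|_\nu=1$. For (2), note that $\bigl|\log|x_i|_\nu\bigr|=O(\log\eta^{-1})$. Sum over $\nu$, using that $n$ is one of boundedly many integers of size $O(k)$.
\end{proof}

\section{ML degrees of two-dimensional Gorenstein toric Fanos}\label{sec:fano}

We label the reflexive polygons as in~\cite{AKK}; see Table~\ref{tab}. The number $d$ in the label is $\Vol(P)$. The smooth surfaces are $6a,7a,8a,8b$ and $9$.

\begin{theorem}\label{thm:fano}
Let $P$ be a reflexive polygon and $d=\Vol(P)$.
\begin{enumerate}
\item If $P$ is $8a$, then $\mldeg(kP)=4k^2$ for all $k\ge1$.
\item If $P$ is $4a,6a,7a,8b,8c$ or $9$, then $\mldeg(kP)=dk^2$ for all $k\ge1$.
\item There is $k_0$ such that the other nine polygons satisfy $\mldeg(kP)=dk^2$ for all $k\ge k_0$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l||c|l|}
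\hline
$P$&vertices&$P$&vertices\\ \hline
$3$&$(1,0),(0,1),(-1,-1)$&$6c$&$(-1,-1),(1,-1),(1,0),(-1,1)$\\
$4a$&$(\pm1,0),(0,\pm1)$&$6d$&$(-1,-1),(2,-1),(-1,1)$\\
$4b$&$(-1,1),(0,1),(1,0),(0,-1)$&$7a$&$(-1,-1),(1,-1),(1,0),(0,1),(-1,1)$\\
$4c$&$(-1,1),(1,1),(0,-1)$&$7b$&$(-1,-1),(2,-1),(1,0),(-1,1)$\\
$5a$&$(1,1),(1,0),(0,1),(-1,0),(0,-1)$&$8a$&$(\pm1,\pm1)$\\
$5b$&$(-1,0),(-1,1),(1,1),(0,-1)$&$8b$&$(-1,-1),(2,-1),(0,1),(-1,1)$\\
$6a$&$\pm(1,0),\pm(0,1),\pm(1,1)$&$8c$&$(-1,-1),(3,-1),(-1,1)$\\
$6b$&$(-1,-1),(1,-1),(1,0),(0,1),(-1,0)$&$9$&$(-1,-1),(2,-1),(-1,2)$\\ \hline
\end{tabular}
\caption{The sixteen reflexive polygons}\label{tab}
\end{table}

Part (1) is the formula for rectangles. We prove (2) in this section, writing $x=(t,s)$, and (3) in Section~\ref{sec:nine}.

The dilates of $8b,8c$ and $9$ are covered by the next result, which handles every polarized Hirzebruch surface other than $\PP^1\times\PP^1$. The case $b=1$ is in~\cite[Section 4]{ABB}. The case $a=0$, $r=1$ amounts to the smoothness of the complete symmetric polynomial in three variables, for which we claim no novelty.

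\begin{proposition}\label{prop:trap}
Let $P$ be the convex hull of $(0,0),(a+rb,0),(a,b),(0,b)$, where $a\ge0$ and $b,r\ge1$. Then $\drop(P)=b\,(\gcd(r,a+1)-1)$.
\end{proposition}

\begin{proof}
Put $M=a+rb+1$, $g=\gcd(r,M)=\gcd(r,a+1)$, and
\[
\varphi(s)=\sum_{j=0}^bs^j,\qquad q(s)=M\varphi(s)-rs\varphi'(s)=\sum_{j=0}^b(M-rj)s^j.
\]
The polynomials $\varphi$ and $q$ have no common root.

We claim that the roots of $q$ are simple, and that $V=\varphi^r/s^M$ takes distinct values at them. The coefficients of $q$ are positive and strictly decreasing, so all its complex roots have modulus greater than $1$ by the Enestr\"om--Kakeya theorem. By the product formula, a given root $s$ has $|s|_\nu<1$ at some finite place. The first two coefficients of $q/g$ are coprime integers. Hence $s$ is simple, and every other root $s'$ has $|s'|_\nu\ge1$. Then $|V(s)|_\nu=|s|_\nu^{-M}>1$, whereas $|V(s')|_\nu\le|s'|_\nu^{rb-M}\le1$. This proves the claim.

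With $s'=s/t^r$ we have $N:=(1-t)f_P=\varphi(s)-t^M\varphi(s')$, and
\[
t\partial_tN=-t^Mq(s'),\qquad MN-rs\partial_sN=q(s)-t^Mq(s').
\]
At a singular point, therefore, $q(s)=q(s')=0$ and $V(s)=V(s')$. So $s=s'$, and $t^r=t^M=1$. Conversely, if $\zeta^g=1$, then $N=(t-\zeta)N_1$ with $N_1(\zeta,s)=-\zeta^{-1}q(s)$. Thus $f_P$ has $b$ nodes on $t=\zeta$ if $\zeta\ne1$, and no singular point on $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano}(2)]
For $8b$ and $9$ we have $r=1$, and for $8c$ we have $a=0$. So Proposition~\ref{prop:trap} gives no drop. In the other three cases we show that $f_k$ has no singular point.

\emph{The polygon $4a$.} Put $t=e^{\alpha+\beta}$, $s=e^{\alpha-\beta}$ and $U_n(\alpha)=\sinh(n\alpha)/\sinh\alpha$. Then
\[
f_k=U_{k+1}(\alpha)U_{k+1}(\beta)+U_k(\alpha)U_k(\beta).
\]
The functions $U_k$ and $U_{k+1}$ have no common zero. So at a singular point their Wronskian vanishes at both $\alpha$ and $\beta$. It suffices to show that $|U_{k+1}|>|U_k|$ at every zero $\alpha$ of the Wronskian, since then $f_k\ne0$. This is clear if $\sinh\alpha=0$. Otherwise there is $c$ with
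\[
\sinh(k+1)\alpha=c\sinh k\alpha,\qquad (k+1)\cosh(k+1)\alpha=ck\cosh k\alpha .
\]
Here $\sinh k\alpha$ and $\cosh k\alpha$ are nonzero, because $\sinh\alpha\neq0$. If $|c|\le1$, the identity $|\sinh z|^2+|\cosh z|^2=\cosh(2\operatorname{Re}z)$ gives $\cosh(2(k+1)\operatorname{Re}\alpha)<\cosh(2k\operatorname{Re}\alpha)$, which is false. Hence $|c|>1$.

\medskip
For $6a$ and $7a$, fix a place $\nu$ over a prime $p$ dividing $K=2k+1$. In characteristic $p$ we have $k=-\frac12$, and $K$-th powers have derivative zero. We show that a singular point has unit coordinates at $\nu$, and that $f_k$ has no singular point in the torus over $\overline{\mathbb F}_p$.

\emph{The polygon $6a$.} Every edge has $k+1$ lattice points, so Lemma~\ref{lem:apriori} gives unit coordinates. Let $a,b,c$ be the monomials of three alternate vertices of $P$, so $abc=1$. Put $A(a)=a^k+a^{-k-1}$. By~\eqref{eq:brion},
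\[
(1-a)(1-b)(1-c)f_k=(1-a)A(a)+(1-b)A(b)+(1-c)A(c).
\]
In characteristic $p$ we have $aA'=-\frac12A$, hence $a\partial_a((1-a)A)=-\frac12(1+a)A$. At a singular point, $(1+a)A(a)$, $(1+b)A(b)$ and $(1+c)A(c)$ therefore have a common value. If it is zero, then $a^K=b^K=c^K=-1$, contradicting $abc=1$. If it is nonzero, then
\[
0=\frac{1-a}{1+a}+\frac{1-b}{1+b}+\frac{1-c}{1+c}=-\frac{(1-a)(1-b)(1-c)}{(1+a)(1+b)(1+c)},
\]
and we may assume $c=1$. On this line $f_k=\sum_{|j|\le k}(K-|j|)a^j$, so
\[
(2-a-a^{-1})f_k=2-\tfrac12(1+a)A .
\]
Applying $a\partial_a$ to the right side gives $\frac14(1-a)A$. So there is no double root with $a\ne1$. At $a=1$ we have $f_k=3k^2+3k+1=\frac14\ne0$.

\emph{The polygon $7a$.} The dilate is equivalent to $\{0\le i,j\le2k,\ i+j\ge k\}$. Thus $f_k=\varphi(t)\varphi(s)-H$, where $\varphi(t)=1+\dots+t^{2k}$ and $H=\sum_{i,j\ge0,\,i+j<k}t^is^j$.

If the coordinates are not units, then by Lemma~\ref{lem:apriori} and symmetry we may assume $|t|_\nu=1<|s|_\nu$. Then $\varphi(t)\varphi(s)=H\ne0$. Comparing logarithmic derivatives in $s$ gives $2k\equiv k-1$ modulo $p$, which is false.

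Now work in characteristic $p$. We have
\[
(1-t)(1-s)f_k=(1-t^K)(1-s^K)-1+R,\qquad R=\frac{t^{k+1}(1-s)-s^{k+1}(1-t)}{t-s}.
\]
So a singular point is a critical point of the polynomial $R$. If $1,t,s$ are distinct, the critical equations read $t^{k+1}(t+s)=2ts^{k+1}$ and $s^{k+1}(t+s)=2st^{k+1}$. Their product gives $(t-s)^2=0$, a contradiction. On the diagonal, $R(t,t)=\frac12t^k(1+t)$, whose derivative $\frac14t^{k-1}(t-1)$ vanishes only at $t=1$. By symmetry it remains to consider $t=1$, where
\[
-(1-s)^2f_k(1,s)=k-(k+1)s+s^{k+1}.
\]
A double root of the right side satisfies $s^k=1$, and hence $s=1$. Finally, $f_k(1,1)=K^2-\frac12k(k+1)=\frac18\ne0$.
\end{proof}

\section{ML degree drop}\label{sec:drop}

We now allow $P$ to be any lattice polygon.

\begin{theorem}\label{thm:quasi}
If $P$ is a rectangle, then $\mldeg(kP)=\frac12\Vol(P)k^2$ for all $k$. For every other lattice polygon there are periodic functions $a,b\colon\Z\to\Z$ such that
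\[
\mldeg(kP)=\Vol(P)k^2-a(k)k-b(k)\quad\text{for all large }k.
\]
If $P$ is a triangle, then $a=b=0$.
\end{theorem}

\begin{example}
The form of the statement cannot be simplified. For the trapezoid with vertices $(0,0),(3,0),(1,1),(0,1)$, Proposition~\ref{prop:trap} shows that $\drop(kP)$ is $k$ for odd $k$ and $0$ for even $k$. For $5a$, the drop is $2$ at $k=1$ and $0$ for large $k$. So it is not a quasi-polynomial on all $k\ge1$.
\end{example}

For the rest of this section $P$ is not a rectangle. We first confine the singular points of $f_k$ to finitely many torsion cosets, and then count them. We write $w_v=\sigma_v(x)z^v$ throughout.

\begin{lemma}\label{lem:generic}
For generic $x$, the polynomial $F(x,\cdot)$ has no singular point in $T$.
\end{lemma}

\begin{proof}
Otherwise there is $z$, with nonzero coordinates algebraic over $\C(x)$, such that $\sum w_v=0$ and $\sum w_vv=0$. Differentiating the first equation and using the second gives $\sum w_v\nabla\log\sigma_v=0$.

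Take any edge of $P$, and choose coordinates $x=(t,s)$ in which it is the horizontal bottom edge. Let $\nu=(\nu_1,\nu_2)$ be the lexicographic valuation of $\C(t,s)$, where $\nu_1$ is the order at $t=1$ and $\nu_2$ is the order in $s$ of the leading coefficient. Extend it to the algebraic closure, with values in $\Q^2$. Let $H$ be the set of endpoints of horizontal edges. By~\eqref{eq:residue}, $\nu(\sigma_v)$ is $(-1,0)$ on the bottom edge, and $(-1,1)$ on the top edge if there is one. For $v\notin H$ we have $\nu_1(\sigma_v)=0$, since the numerator of $\sigma_v$ has positive coefficients.

Any three vertices are affinely independent. So the set $S$ of vertices minimizing $\nu(w_v)$ has at least four elements. There is an affine function $\ell=(\ell_1,\ell_2)$ with $\ell(v)\le\nu(\sigma_v)$ for all vertices $v$, and with equality exactly on $S$.

\emph{We claim that $S=H$.} Three elements of $S\setminus H$ would force $\ell_1=0$, which is impossible. Three elements of $S\cap H$ force $\ell_1=-1$ and $S=H$. In the remaining case $S=\{v,v',u,u'\}$ with $v,v'\in H$ and $u,u'\notin H$. Then $vv'$ and $uu'$ are parallel, and $uu'$ is an edge because $\ell_1\le0$ on $P$. This edge is not horizontal. So we may assume that $v$ is on the bottom edge and $v'$ is on the top edge. Then $u'-u=\theta(v'-v)$ with $0<|\theta|<1$, and $\nu_2(\sigma_{u'})-\nu_2(\sigma_u)=\theta$ is not an integer. This contradiction proves the claim. In particular, every edge of $P$ has a parallel edge.

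Let $l$ and $l'$ be the lengths of the bottom and top edges. List $H$ in the order bottom left, bottom right, top left, top right, and rescale $w$ so that its first entry is $1$. Modulo the maximal ideal of $\nu$, the entries of $w$ on $H$ are then the affine dependency $(1,-1,-l/l',l/l')$. Put $\epsilon_v=t\partial_t\log((1-t)\sigma_v)$, so that $\sum w_v\epsilon_v=0$.

For $u\notin H$, one edge at $u$ goes up and one goes down. The parallelogram formula then shows $\nu_2(\sigma_u)\ge1>\ell_2(u)$. Since $\ell_1=-1$ and $\nu(\epsilon_u)=(-1,0)$, we get $\nu(w_u\epsilon_u)>0$.

Let the side edges at the top left and top right vertices be parallel to $(\lambda,1)$ and $(\mu,1)$. At the top left vertex, summing along rows gives the identity of rational functions
\[
(1-t)\sigma_v=\sum_{j\le0}s^jt^{\lceil\lambda j\rceil}=-\sum_{j\ge1}s^jt^{\lceil\lambda j\rceil}.
\]
The same computation at the other three vertices shows that $\epsilon_v$ reduces to $0,\,1,\,\lceil\lambda\rceil,\,\lfloor\mu\rfloor+1$ on $H$. Hence $\lfloor\mu\rfloor+1-\lceil\lambda\rceil=l'/l>0$, that is, $\lfloor\mu\rfloor\ge\lceil\lambda\rceil$.

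If $P$ has at least six edges, which come in parallel pairs, then the exterior angles at two adjacent vertices sum to less than $\pi$. This means $\mu<\lambda$, a contradiction. So $P$ is a parallelogram with $\lambda=\mu\in\Z$, which is a rectangle.
\end{proof}

\begin{proposition}\label{prop:cosets}
There are finitely many torsion cosets whose union contains the singular points of $f_k$ for all large $k$.
\end{proposition}

\begin{proof}
Let $\mathcal S\subset T\times\C$ be the set of pairs $(x,k)$ with $x$ a singular point of $f_k$. Let $\kappa$ be the coordinate on $\C$. Off the polar lines, a point of $\mathcal S$ gives a solution $z=x^k$ of
\[
F=0,\qquad \nabla_zF+\varepsilon\nabla_xF=0,\qquad\text{with }\varepsilon=1/k .
\]
The left sides are sections of a line bundle on the projective toric surface of $P$. So the pairs $(x,\varepsilon)$ for which they have a common zero on that surface form a closed set. This set misses $(x,0)$ for generic $x$: in $T$ by Lemma~\ref{lem:generic}, and on the boundary because each edge contains only two vertices. Hence the Zariski closure of $\mathcal S$ has dimension at most two.

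Let $Y$ be an irreducible component of this closure on which $\kappa$ is not constant. We must show that its projection to $T$ lies in a torsion coset. We may assume that it does not lie in a polar line. Choose a sequence of points $(x,k)\in\mathcal S\cap Y$ that eventually leaves every proper closed subset of $Y$ defined over $\Qb$. Then $k\to\infty$. By Lemma~\ref{lem:apriori}, the values of a fixed rational function on $Y$ along the sequence have height $O(\log k)$.

Let $J$ be the set of vertices with $\sigma_v\not\equiv0$ on $Y$. It is nonempty because $\sum\sigma_v=1$. Along the sequence,
\begin{equation}\label{eq:sum}
\sum_{v\in J}w_v=0,\qquad w_v=\sigma_v(x)x^{kv}\ne0 .
\end{equation}

\emph{Case $\dim Y=1$.} If $x$ is constant on $Y$, apply Theorem~\ref{thm:cited}(1). Otherwise pass to a subsequence on which a fixed $J'\subset J$ gives a minimal vanishing subsum of~\eqref{eq:sum}. The heights of our points on $Y$ are unbounded, because $k\to\infty$. By Theorem~\ref{thm:cited}(3), $x^{v-v'}$ is therefore constant on $Y$ for all $v,v'\in J'$. So $J'$ is collinear, and $J'=\{v,v'\}$. Now $x^{k(v-v')}=-\sigma_{v'}/\sigma_v$ has height $O(\log k)$. Thus the constant $x^{v-v'}$ is a root of unity.

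\emph{Case $\dim Y=2$.} Choose a nonzero derivation $\partial$ of $\Qb(Y)$ over $\Qb(\kappa)$. For $v\in J$ put $g_v=\partial\log\sigma_v+\kappa\,\partial\log x^v$. Differentiating $f_k$ in the corresponding direction gives $\sum_Jg_vw_v=0$ along the sequence.

Suppose that $g_v=g_{v'}$ with $v\ne v'$. Then $d\log(\sigma_v/\sigma_{v'})+\kappa\,d\log x^{v-v'}=0$ on the generic fiber of $\kappa$. Taking residues shows that $x^{v-v'}$ is algebraic over $\Qb(\kappa)$. As $\dim Y=2$, all such differences $v-v'$ are parallel to one primitive vector $e$.

For a place $\nu$, define the linear form $\lambda_\nu(m)=\log|x^m|_\nu$. Let $\epsilon_\nu$ be the sum of $\bigl|\log|\cdot|_\nu\bigr|$ over the values of the $\sigma_v$ and the nonzero differences $g_v-g_{v'}$, for $v,v'\in J$. Add $1$ to $\epsilon_\nu$ if $\nu$ is infinite. Then $\sum_\nu\epsilon_\nu=O(\log k)$.

Let $v\in J$ maximize $\lambda_\nu$. By~\eqref{eq:sum} there is $v'\ne v$ in $J$ with $k\lambda_\nu(v-v')=O(\epsilon_\nu)$. If $g_v=g_{v'}$, this says $k\lambda_\nu(e)=O(\epsilon_\nu)$. If $g_v\ne g_{v'}$, the equation $\sum_{u\in J}(g_u-g_{v'})w_u=0$ yields a third vertex $u$ with $k\lambda_\nu(v-u)=O(\epsilon_\nu)$. As $u,v,v'$ are not collinear, we then have $k\|\lambda_\nu\|=O(\epsilon_\nu)$. Now sum over $\nu$.

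If some $g_v=g_{v'}$, we get $h(x^e)=O(k^{-1}\log k)$. The values of $x^e$ have bounded degree, so they are eventually roots of unity of bounded order. Hence $x^e$ is a constant root of unity on $Y$.

If the $g_v$ are distinct, we get $h(x)=O(k^{-1}\log k)$. Then $Y$ does not dominate $T$: otherwise $\kappa$ would be algebraic over $\Qb(x)$, giving $\log k=O(h(x)+1)=O(1)$. So the closure of the image of $Y$ is a curve, and it is a torsion coset by Theorem~\ref{thm:cited}(2).
\end{proof}

To count points on a coset we use coordinates $(t,y,\kappa)$ and the derivation $D=t\partial_t+\kappa y\partial_y$. Under the substitution $y=t^k$, $\kappa=k$, it becomes $t\partial_t$.

\begin{lemma}\label{lem:count}
Let $Z\subsetneq(\C^*)^2\times\C$ be closed and defined over $\Qb$. Let $g$ be a squarefree equation for the union of its two-dimensional components on which $\kappa$ is not constant. Then $g$ and $Dg$ have no common factor other than monomials in $t,y$. For every sufficiently divisible $N$ and all large $k$, the set
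\[
\{t\in\C^*: t^N\ne1,\ (t,t^k,k)\in Z\}
\]
consists of the nonzero roots of $g(t,t^k,k)$ with $t^N\neq1$. Its size has the form $a(k)k+b(k)$ with $a,b$ periodic.
\end{lemma}

\begin{proof}
If an irreducible factor $g_1$ divides $Dg_1$, then $i+\kappa j$ is the same for all its monomials $t^iy^j$. So $g_1$ is a monomial times a polynomial in $\kappa$. This proves the first assertion.

Consider a fixed curve on which $\kappa$ is not constant. At a point $(t,t^k,k)$ of it, $t$ has bounded degree and $k\,h(t)=O(\log k)$. So for large $k$, $t$ is a root of unity of bounded order. Apply this to the curves in $Z$ that are components, and to those in $\{g=Dg=0\}$. We obtain the stated description, and also that the roots with $t^N\neq1$ are simple.

For large $k$, the number of nonzero roots of $g(t,t^k,k)$, counted with multiplicity, is a linear function of $k$. If $t^N=1$ and $k$ is in a fixed class modulo $N$, then each $(D^jg)(t,t^k,k)$ is a polynomial in $k$. So the multiplicity of $t$ is eventually constant on that class.
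\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}, except for the last sentence]
By Proposition~\ref{prop:milnor}, we must sum Milnor numbers over the cosets in Proposition~\ref{prop:cosets}. We may restrict $k$ to a residue class with a sufficiently divisible modulus. The condition that a germ vanishes and has Milnor number at least $j$ is a Zariski closed condition on finitely many Taylor coefficients.

Let $x$ be a fixed torsion point. Expanding~\eqref{eq:brion} along generic lines through $x$ shows that the Taylor coefficients of $f_k$ at $x$ are polynomials in $k$. Each of the closed conditions thus holds either for all $k$ in the class or for finitely many. Milnor numbers of $f_k$ are finite, so the contribution of $x$ is eventually constant.

Next take one of the cosets, and choose coordinates in which it is $C=\{(\zeta,t)\}$. Let $\Delta(t)$ vanish exactly at the points where $C$ meets another of the cosets or a polar line different from $C$. These are finitely many torsion points. Expand~\eqref{eq:brion} in $\log(x_1/\zeta)$. This shows that the Taylor coefficients of $f_k$ at $(\zeta,t)$ are the values at $(t,t^k,k)$ of fixed elements of $\Qb[t^{\pm1},y^{\pm1},\kappa,\Delta^{-1}]$.

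The closed conditions define a descending chain $Z_1\supset Z_2\supset\cdots$ in $\{\Delta\neq0\}$, which stabilizes at some $Z_n$. No point $(t,t^k,k)$ lies in $Z_n$, because Milnor numbers are finite. So the sum of the Milnor numbers on $C\cap\{\Delta\ne0\}$ is
\[
\sum_{j<n}\#\{t:(t,t^k,k)\in Z_j\}.
\]
Apply Lemma~\ref{lem:count} to the closures of the $Z_j$, with a common $N$ such that $\Delta$ vanishes only at $N$-th roots of unity. The points with $t^N=1$ are covered by the previous paragraph.
\end{proof}

The proof also shows where a persistent drop must come from. Call $(x,z)\in T\times T$ a \emph{singular pair} if $x$ is on no polar line and $F=\nabla_zF=\nabla_xF=0$. Then $w=(w_v)$ is an affine dependency of the vertices. It is nonzero, since $\sum\sigma_v=1$.

\begin{proposition}\label{prop:criterion}
If $\drop(kP)>0$ for infinitely many $k$, then one of the following holds.
\begin{enumerate}
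\item[(a)] There are two parallel edges and an integer $q\ge2$ such that, for infinitely many $k$, every line parallel to these edges contains a multiple of $q$ lattice points of $kP$.
\item[(b)] There is $x\ne(1,1)$ with $x^e=1$ for the primitive vectors $e$ of at least four edges.
\item[(c)] There are an integer $k$ and a set $C$, which is a torsion point or a torsion coset, with the following property. The point, or all but finitely many points of the coset, extend to singular pairs $(x,z)$ such that $z^m=x^{km}$ whenever $x^m$ is constant on $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the preceding proof, there are two possibilities. Either a fixed torsion point is singular for infinitely many $k$, or some $Z_1$ has a two-dimensional component $\{g=0\}$ on which $\kappa$ is not constant.

\emph{A fixed torsion point $x$.} We may assume that $z=x^k$ is fixed. If $x$ is on no polar line, then $k\nabla_zF+\nabla_xF=0$ for two values of $k$, which gives (c).

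Otherwise the set $\mathcal E$ of edges whose primitive vector satisfies $x^e=1$ is nonempty. Also $x\ne(1,1)$, because $f_k(1,1)>0$. By~\eqref{eq:residue}, the polar part of $\sigma_v(x\exp\tau)$ at $\tau=0$ is a sum of one term for each edge of $\mathcal E$ at $v$. This is a degenerate form of Brion's formula; compare~\cite{Pet}. Collecting the two ends of each edge $E$ gives
\[
\frac1kf_k\bigl(x\exp(\tau/k)\bigr)\longrightarrow\sum_{E\in\mathcal E}\frac{z^{v_E}}{1-x^{e^+}}\int_E\exp\langle m,\tau\rangle\,dm .
\]
Here $v_E$ is an endpoint of $E$ and $dm$ is lattice length. The convergence is locally uniform off finitely many lines, and hence everywhere by the maximum principle. So the limit is singular at $\tau=0$. This is an affine dependency, with nonzero coefficients, among the midpoints of the edges in $\mathcal E$. No three such midpoints are collinear, so (b) holds.

\emph{A component $\{g=0\}$ over $C=\{(\zeta,t)\}$.} Let $G(t,y,\kappa)$ represent $f_k|_C$. If $G=0$, then $\zeta\neq1$, and the order of $\zeta$ divides the length of every row of lattice points of $kP$ parallel to $(1,0)$. This gives (a). Otherwise $g$ divides $G$ and $DG$, so $g^2\mid G$ by Lemma~\ref{lem:count}.

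Suppose that $C$ is a polar line. By~\eqref{eq:residue}, $G=\kappa G_1+G_0$, where $G_0,G_1$ are free of $\kappa$ and $(1-t)G_1$ is a monomial or a binomial in $t,y$. Then $g$ is free of $\kappa$ and $g^2\mid G_1$, which is impossible.

So $C$ is not a polar line, and $G$ and $g$ are free of $\kappa$. With $z=(\zeta^k,y)$, the polynomial $g$ divides $\kappa\nabla_zF+\nabla_xF$, and hence divides both terms. Its zeros thus give singular pairs. Finally, $g$ involves $y$. Otherwise, for some fixed $x$, the vector $w$ would be an affine dependency for all $y$. It would then be a dependency on each row separately, and so would vanish, as a row contains at most two vertices. This gives (c).
\end{proof}

A triangle has no parallel edges, only three edges, and no affine dependency among its vertices. So Proposition~\ref{prop:criterion} completes the proof of Theorem~\ref{thm:quasi}.

\section{The remaining del Pezzo surfaces}\label{sec:nine}

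Let $P$ be reflexive. The edge vectors at a vertex $v$ satisfy $e+e'=-n_vv$, where $n_v=|\det(e,e')|$, and
\begin{equation}\label{eq:gor}
\sigma_v=\frac{1+x^{-v}+\dots+x^{-(n_v-1)v}}{(1-x^e)(1-x^{e'})},\qquad\sigma_v(x^{-1})=x^{-v}\sigma_v(x).
\end{equation}
Put $\gamma_m=(x^m+1)/(x^m-1)$ and $\delta_v=2\nabla\log\sigma_v-v$. For $n_v\le2$ we have
\[
\delta_v=-\gamma_ee-\gamma_{e'}e'+(n_v-1)\gamma_v^{-1}v .
\]
A singular pair with all $w_v\ne0$ satisfies $\sum w_v\delta_v=0$.

\begin{proof}[Proof of Theorem~\ref{thm:fano}(3)]
The polygons $3,4c,6d$ are triangles. For the other six we exclude the three cases of Proposition~\ref{prop:criterion}. Number the vertices $v_1,v_2,\dots$ as in Table~\ref{tab}. The values $n_v$ and an affine dependency $b$ are as follows.
\[
\begin{array}{c|c|c||c|c|c}
P&n_v&b&P&n_v&b\\ \hline
4b&2,1,2,3&(2,-3,2,-1)&6c&1,1,2,2&(-1,2,-2,1)\\
5b&1,1,2,3&(4,-3,1,-2)&5a&1,1,1,2,2&(0,1,-1,1,-1)\\
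7b&1,1,1,2&(-1,4,-6,3)&6b&1,1,1,2,1&(1,-1,1,0,-1)
\end{array}
\]

\emph{Case (a).} Only $5a,6b,6c$ have parallel edges, one pair each. Starting from a suitable one of them, the rows of $kP$ have lengths $k+1,k+1,k+2$ for $5a$ (with $k\geq2$), lengths $k+1,k+2$ for $6b$, and lengths $2k+1,2k$ for $6c$. So there is no common divisor $q\geq2$.

\emph{Case (b).} In each polygon, any four edges include two that meet at a vertex with $n_v=1$. Their vectors generate $\Z^2$, which forces $x=(1,1)$.

\emph{Case (c) for $6c$.} Here $w$ is proportional to $b$, and $\sum b_v\delta_v=0$ is equivalent to
\[
\gamma_{(2,-1)}+\gamma_{(1,-1)}^{-1}=0,\qquad\gamma_{(2,-1)}=\gamma_{(1,0)}+2\gamma_{(1,0)}^{-1}.
\]
The first equation gives $x=(-u^2,u^3)$ with $u=x_1^2/x_2$. The second then becomes $(u-1)(u^3-1)=0$. So $x$ is on the polar line $x_2=1$, and there is no singular pair.

\emph{Case (c) for the other five.} Take a singular pair as in (c) with $x$ a torsion point. Choose it so that $\sigma_v(x)=0$ only if $\sigma_v$ vanishes on $C$.

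We claim that $w$ is proportional to a real vector with entries in $\Q(x_1,x_2)$. This is clear if $w$ has only four nonzero entries. Otherwise $P$ is a pentagon, and its dependencies form a rational plane. The equations $\sum w_v\delta_v=0$ have purely imaginary coefficients in $\Q(x_1,x_2)$. So it suffices to check that $b$ does not satisfy them. We compute
\[
\sum b_v\delta_v=\begin{cases}\bigl(\gamma_{(1,0)}+\gamma_{(1,0)}^{-1},\,-\gamma_{(0,1)}-\gamma_{(0,1)}^{-1}\bigr)&\text{for }5a,\\[2pt]
\gamma_{(1,1)}\,(1,1)-\gamma_{(1,-1)}\,(1,-1)&\text{for }6b.\end{cases}
\]
The first vanishes only if $x_1^2=x_2^2=-1$, and the second only if $x_1x_2=x_1/x_2=-1$. All these points lie on polar lines. This proves the claim.

Let $\Lambda$ be the lattice generated by differences of vertices in the support of $w$. By~\eqref{eq:gor} we have $w_v/\overline{w_v}=(xz/\bar z)^v$, and by the claim this is independent of $v$. Hence
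\[
x^{(2k+1)m}=1\quad\text{for all }m\in\Lambda\text{ such that $x^m$ is constant on }C.
\]
If some $w_v=0$, then $P$ is a pentagon, $n_v=2$, and $x^v=-1$ on $C$. In each such case $v\in\Lambda$, a contradiction. So $w$ has full support, and $\Lambda=\Z^2$ for all five polygons. It follows that we may choose $x\in C$ of odd order.

Let $\nu$ be an additive valuation over $2$ with $\nu(2)=1$. If $\xi\ne1$ is a root of unity of odd order, then $\nu(1-\xi)=0$. By~\eqref{eq:gor}, $\nu(\sigma_v)=0$ unless $n_v=2$ and $x^v=1$, in which case $\nu(\sigma_v)=1$. With the exception of $v_3$ in $5b$, each vertex with $n_v=2$ is parallel to an edge, so that $x^v\ne1$.

For a quadrilateral, $w$ is proportional to $b$, so $\sum b_v\nu(b_v)=\sum b_v\nu(\sigma_v)\in\{0,1\}$. But the left side is $4$, $6$ and $2$ for $4b$, $5b$ and $7b$, respectively.

For a pentagon, $\nu(w_v)$ is an affine function of $v$. Rescale $w$ so that its minimum is $0$. Its values are then integers, because $\Q(x_1,x_2)$ is unramified at $2$. The reduction of $w$ is an affine dependency in characteristic two whose support is the vertex set of a face of $P$. In both pentagons the vertices fall into three classes modulo $2$, so the reduced entries sum to zero on each class.

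For $5a$ the classes are $\{v_1\}$, $\{v_2,v_4\}$, $\{v_3,v_5\}$, and no face qualifies. For $6b$ they are $\{v_1,v_2\}$, $\{v_3,v_5\}$, $\{v_4\}$, and the face must be the edge $v_1v_2$. Then $\nu(w_{v_1})=0$, $\nu(w_{v_3})=c$ and $\nu(w_{v_4})=2c$ for an integer $c\ge1$. However, every dependency satisfies $2w_{v_1}-2w_{v_3}=3w_{v_4}$. The two sides have valuations $1$ and $2c$, a contradiction.
\end{proof}

\begin{remark}
We have not computed $k_0$. The polygon $5a$ shows that $k_0\ge2$, and we do not know whether $k_0=2$ suffices.
\end{remark}

\section{Higher dimensions}\label{sec:higher}

Now let $P\subset\R^n$ be an $n$-dimensional lattice polytope and $T=(\C^*)^n$. Formula~\eqref{eq:brion} still holds. For large $k$ the lattice points of $kP$ affinely generate $\Z^n$, and $\mldeg(kP)$ counts the solutions of $\nabla\log f_k=u$ for generic $u$. We do not prove quasi-polynomiality in this setting, but the leading term is given by a single model supported on the vertices.

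\begin{theorem}\label{thm:higher}
Let $m(P)=(-1)^n\chi(\{z\in T:F(x,z)\ne0\})$ for generic $x$. Then
\[
\lim_{k\to\infty}\frac{\mldeg(kP)}{k^n}=m(P).
\]
In particular, the limit is $\Vol(P)$ for every lattice simplex.
\end{theorem}

\begin{proof}
We first show that for generic $x$ there is a constant $c$ with
\begin{equation}\label{eq:teissier}
\|\nabla_xF\|\le c\,(|F|+\|\nabla_zF\|)\quad\text{for all }z\in T.
\end{equation}
This is a form of Teissier's idealistic Bertini theorem~\cite{Tei}. Let $X_P$ be the projective toric variety of $P$, and let $U$ be a Zariski open set of values of $x$ on which all $\sigma_v$ are regular. Take the normalized blow-up of $U\times X_P$ along the ideal of the sections $F,\nabla_zF$. Shrink $U$ so that every component $E$ of the exceptional divisor dominates it.

At the generic point of $E$, the field $x_i\partial_{x_i}$ lifts to a field $\xi=x_i\partial_{x_i}+\sum a_jz_j\partial_{z_j}$ tangent to $E$. The functions $a_j=\xi(z_j)/z_j$ and $\xi(F)/F$ are regular there. So $x_i\partial_{x_i}F$ vanishes along $E$ at least to the order of the ideal. Normality and compactness of the fibers give~\eqref{eq:teissier}.

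Put $\Psi_\varepsilon(x,z)=(\nabla_z+\varepsilon\nabla_x)\log F$ and $m=m(P)$. Fix generic $x$ and $u$. By~\cite{Huh}, $\Psi_0(x,\cdot)$ is an $m$-sheeted covering over a ball around $u$. By~\eqref{eq:teissier}, every solution of $\Psi_\varepsilon=u$ with $\varepsilon$ small has $\Psi_0=u+O(\varepsilon)$, and each sheet contains exactly one solution. Hence $\Psi_\varepsilon(x,\cdot)=u$ has exactly $m$ solutions for generic $(x,\varepsilon,u)$.

Fix $u$ with algebraically independent coordinates. The solutions of $\nabla\log f_k=ku$ avoid the poles of the $\sigma_v$. So $\mldeg(kP)$ is the number of solutions of $\Psi_{1/k}(x,x^k)=u$.

For large $k$, the closure of $\{\Psi_{1/k}=u\}$ in $\PP^n\times\PP^n$ has pure dimension $n$, bounded multidegrees, and degree $m$ over the first factor. The $n$ equations $z_i=x_i^k$ have bidegree $(k,1)$. B\'ezout's inequality gives $\mldeg(kP)\le mk^n+O(k^{n-1})$.

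For the lower bound, fix $\eta>0$. Choose finitely many disjoint closed boxes in the compact torus $(S^1)^n$, of total Haar measure at least $1-\eta$. Choose them so that near each box, and for small $\varepsilon$, the $m$ solutions $z^{(j)}(x,\varepsilon)$ are distinct and have holomorphic logarithms. The boxes contain at least $(1-\eta-o(1))k^n$ points $\zeta$ with $\zeta^k=1$. For each such $\zeta$ and each $j$, the equation
\[
\tau=\log z^{(j)}\bigl(\zeta\exp(\tau/k),\,1/k\bigr)
\]
has a bounded solution $\tau$ for large $k$, by the contraction principle. Then $x=\zeta\exp(\tau/k)$ solves $\Psi_{1/k}(x,x^k)=u$. The point $x$ determines the box, then $j$, then $\tau$, and then $\zeta$. So these solutions are distinct, and $\mldeg(kP)\ge(1-\eta-o(1))\,mk^n$.

For a simplex the exponents of $F(x,\cdot)$ are affinely independent. So this polynomial is Newton nondegenerate, and $m(P)=\Vol(P)$ by~\cite{Kou}.
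\end{proof}

\end{document}
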